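\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Open Question}

\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\begin{document}

\title{Optimal sets of questions via balanced distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of Yes/No questions about $\{1,\dots,n\}$ is optimal if, for every distribution, it can identify a random element as cheaply as a Huffman code does. Filmus and Mehalel proved that for $n=\beta\cdot2^k$ the smallest optimal set has size $2^{-G(\beta)n\pm o(n)}$, where $G(\beta)$ is the value of a game in infinitely many variables, and that $2^{-G(\beta)}<1.25$ unless $\beta=1.25$.

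We give a short, self-contained proof of this theorem. It shows that the hardest distributions come from balanced binary trees, which leaves each player of the game with a single real variable. As a further application, we find $G$ in closed form.
\end{abstract}

\section{Introduction}

In the distributional version of Twenty Questions, Bob draws an element of $[n]=\{1,\dots,n\}$ from a distribution that Alice knows. Alice has to find the element by asking Yes/No questions, as few as possible in expectation. If every question is permitted, a Huffman code tells her what to ask. A set of questions is \emph{optimal} if restricting her to it costs nothing, whatever the distribution.

\begin{mdframed}
How fast does $q(n)$, the least size of an optimal set of questions about $[n]$, grow?
\end{mdframed}

Dagan, Filmus, Gabizon and Moran~\cite{DFGM} proved that $q(n)\le1.25^{n+o(n)}$, with a matching lower bound when $n=1.25\cdot2^k$. Filmus and Mehalel~\cite{FM} found the exponent for all $n$. To state their result, let $h$ be the binary entropy function, let $\mathbb N=\{0,1,2,\dots\}$, and put
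\[
 P(\bc,\ba)=\sum_i c_ih(\alpha_i)-h\Bigl(\sum_i c_i\alpha_i\Bigr).
\]
For $\beta\in[1,2)$, define
\begin{equation}\label{eq:G}
 G(\beta)=
 \inf_{\substack{b\in\mathbb N,\ \bc\in[0,1]^{\mathbb N}\\ \sum_i c_i\le1\\ \beta\sum_i 2^{b-i}c_i=1}}\quad
 \max_{\substack{\ba\in[0,1]^{\mathbb N}\\ \beta\sum_i 2^{b-i}c_i\alpha_i=1/2}}P(\bc,\ba).
\end{equation}
(The maximum exists because $[0,1]^{\mathbb N}$ is compact and all the series converge uniformly in $\ba$.)

\begin{theorem}[Filmus and Mehalel]\label{thm:main}
Write $n=\beta\cdot2^k$ with $\beta\in[1,2)$ and $k\in\mathbb N$. Then, uniformly in $\beta$,
\[
 q(n)=2^{-G(\beta)n\pm o(n)}.
\]
In addition, $G(\beta)\ge-\log_2 1.25+\Omega\bigl((\beta-1.25)^2\bigr)$. In particular, $2^{-G(\beta)}<1.25$ for all $\beta\ne1.25$.
\end{theorem}

This combines Theorems~1.1, 4.1 and~5.4 of~\cite{FM}, in a slightly stronger form: there $\beta$ is fixed, and the gap is $\Omega(|\beta-1.25|^{2+\epsilon})$. Our purpose is to give a simpler proof. The separate result of~\cite{FM} on $d$-ary questions is not treated here.

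\paragraph{Earlier work}
Dagan et al.\ showed that a set of questions is optimal exactly when it can split every dyadic distribution into two equal halves. They got upper bounds by sampling questions at random, and lower bounds by attaching a ``tail'' of unlikely elements to a uniform distribution. The resulting antichains had appeared in the work of Duffus, Sands and Winkler~\cite{DSW} on fibers. We use the characterization, the sampling and the tail, and include their short proofs.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{FM}. It counts the splitting sets of an arbitrary dyadic distribution, one probability level at a time, and compares the count with~\eqref{eq:G}. Most of the work goes into rounding the infinite sequences $\bc$ and $\ba$ while keeping the constraints exact, with a separate argument for each. The gap at $\beta\neq1.25$ then needs a case analysis over all sequences $\bc$.

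\paragraph{Balanced distributions}
Our proof never counts the splitting sets of a general distribution, and never rounds a sequence. Two observations replace these steps.

The first is that \emph{overshooting is harmless}. Suppose that a set avoids the very unlikely elements and has probability at least about $1/2$. Then one of its initial segments becomes an exact half after $o(n)$ changes (Lemma~\ref{lem:repair}). Alice can afford to keep all such variants of all her questions.

The second is that once overshooting is allowed, \emph{imbalance only helps Alice}, since she can favor the likelier elements (Lemmas~\ref{lem:balanced} and~\ref{lem:good}). So the worst case is the leaf distribution of a balanced binary tree, with a tail attached. Apart from the tail it has only two probability levels, and its splitting sets are counted by two binomial coefficients.

That the balanced tree has the most even leaf distribution is a familiar fact; compare the imbalance lattice of Parker and Ram~\cite{PR}. Two-level distributions serve as examples in \cite[Section~5.2]{FM}, and the new point is that they are extremal. We obtain the gap by perturbing the choice $\alpha_i=1/2$, as in \cite[Section~5.3]{FM}, but now in a single variable.

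\paragraph{Computing $G(\beta)$}
With only two levels left, the game can be solved. The following result is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:closed}
We have
\[
 G(\beta)=\begin{cases}
 \frac1{2\beta}-h\bigl(\frac1{4\beta}\bigr)&\text{if }1\le\beta\le1+1/\sqrt2,\\[3pt]
 \bigl(1-\frac1{2\beta}\bigr)h\bigl(\frac1{2\beta-1}\bigr)-1&\text{if }1+1/\sqrt2\le\beta<2.
 \end{cases}
\]
Consequently, $\liminf_{n\to\infty}q(n)^{1/n}=\sqrt5-1=1.23606\ldots$
\end{theorem}

This explains the constant in the bound $q(n)\ge1.236^{n-o(n)}$, which was obtained by computer in~\cite{FM}. Together with Lemma~\ref{lem:formula}, it also answers Open Questions 1--3 of that paper: $G$ is continuous, the infimum in~\eqref{eq:G} is attained, and $G$ has an explicit formula.

\paragraph{Paper organization}
Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:formula} expresses $q(n)$ in terms of balanced distributions, and Section~\ref{sec:approx} deduces Theorem~\ref{thm:main}. Section~\ref{sec:applications} proves Theorem~\ref{thm:closed}, and Section~\ref{sec:open} lists two remaining problems.

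\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Optimal sets of questions}

A \emph{question} is a subset of $[n]$. A \emph{decision tree} for a distribution $\nu$ is a binary tree with a question at each internal node, in which distinct elements of the support reach distinct leaves. Its \emph{cost} is $\sum_i\nu_iT(i)$, where $T(i)$ is the depth of the leaf that $i$ reaches. A set $\mathcal Q$ of questions is optimal if every $\nu$ has a minimum-cost tree whose questions all lie in $\mathcal Q$.

A distribution $\mu$ is \emph{dyadic} if its non-zero probabilities are powers of $2$, and \emph{non-constant} if it is not a point mass. A set $Q$ \emph{splits} $\mu$ if $\mu(Q)=1/2$. The next two lemmas are due to Dagan et al.~\cite{DFGM}.

\begin{lemma}\label{lem:subset}
If $\mu$ is non-constant and dyadic, and $\mu(B)\ge1/2$, then some subset of $B$ splits $\mu$.
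\end{lemma}
\begin{proof}
Take a minimal $Q\subseteq B$ with $\mu(Q)\ge1/2$, and let $w$ be the least probability of an element of $Q$. By minimality, $1/2\le\mu(Q)<1/2+w$. Both $\mu(Q)$ and $1/2$ are multiples of $w$, so they are equal.
\end{proof}

Conditioning on a splitting set, or on its complement, doubles the surviving probabilities. Repeated splitting therefore finds each $i$ in the support after exactly $\log(1/\mu_i)$ questions. This number is less than $n$, since every split shrinks the support. Hence there are at most $n^n$ non-constant dyadic distributions on $[n]$.

\begin{lemma}\label{lem:hitter}
A set $\mathcal Q$ is optimal if and only if every non-constant dyadic distribution is split by a member of $\mathcal Q$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal Q$ splits all such distributions, and let $T$ be a minimum-cost tree for some $\nu$. We may assume that every leaf is reached by an element of the support. Then $\mu_i=2^{-T(i)}$ defines a dyadic distribution on the support, and splitting it repeatedly by members of $\mathcal Q$ gives a tree with the same depths as $T$.

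Conversely, let $\mu$ be non-constant and dyadic. Repeated splitting has cost $H(\mu)$, the entropy of $\mu$. By Shannon's bound and the chain rule, a tree with first question $Q$ costs at least $1+H(\mu)-h(\mu(Q))$. So the first question of a minimum-cost tree splits $\mu$.
\end{proof}

\subsection{Balanced distributions}

Write a real number $N>0$ as $N=2^\ell(1+\theta)$, with $\ell\in\mathbb Z$ and $\theta=\theta(N)\in[0,1)$. We associate with $N$ the numbers
\[
 \pi_0=1-\theta,\qquad \pi_1=\theta,\qquad n_0=2^\ell\pi_0,\qquad n_1=2^{\ell+1}\pi_1,
\]
so that $n_0+n_1=N$. When $N\ge2$ is an integer, $n_0$ is an integer and $n_1$ is an even integer. The \emph{balanced distribution} on $N$ elements then has $n_0$ elements of probability $2^{-\ell}$ and $n_1$ elements of probability $2^{-\ell-1}$. These two classes have total probabilities $\pi_0$ and $\pi_1$.

The following lemma says that among any $N$ powers of $2$ with sum at most $1$, the $n_j$ smallest have sum at most $\pi_j$. We state it for step functions, so that it also covers non-integer $N$.

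\begin{lemma}\label{lem:balanced}
Let $w\colon(0,N)\to\{2^r:r\in\mathbb Z\}$ be non-decreasing, with $\int_0^Nw\le1$. Then $\int_0^{n_j}w\le\pi_j$ for $j=0,1$.
\end{lemma}
\begin{proof}
By monotonicity, $\int_0^{n_0}w\le n_0/N\le\pi_0$. If $w\le2^{-\ell-1}$ throughout $(0,n_1)$, then $\int_0^{n_1}w\le\pi_1$. Otherwise $w\ge2^{-\ell}$ throughout $(n_1,N)$, and so $\int_0^{n_1}w\le1-\pi_0=\pi_1$.
\end{proof}

\section{An almost exact formula for $q(n)$}\label{sec:formula}

Let $2\le N\le n$ be integers. A set with $a_0$ elements of the first class and $a_1$ elements of the second splits the balanced distribution on $N$ elements exactly when
\begin{equation}\label{eq:a}
 2a_0+a_1=2^\ell,\qquad 0\le a_0\le n_0,\qquad 0\le a_1\le n_1.
\end{equation}
There is an integer solution by Lemma~\ref{lem:subset}. Maximizing over all integer solutions, define
\[
 \rho(n,N)=\max_{a_0,a_1}\frac{\binom{n_0}{a_0}\binom{n_1}{a_1}}{\binom n{a_0+a_1}},
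 \qquad
 \rho(n)=\min_{2\le N\le n}\rho(n,N).
\]

\begin{theorem}\label{thm:finite}
For $n\ge64$,
\[
 \frac1{2\rho(n)}\le q(n)\le\frac{2^{O(n^{2/3}\log n)}}{\rho(n)}.
\]
\end{theorem}

\subsection{Lower bounding $q(n)$}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
Start with the balanced distribution on $N$ elements, and let $w$ be its least probability. Replace one element of probability $w$ by a \emph{tail} of $n-N+1$ elements with probabilities $w/2,w/4,\dots,w/2^{n-N},w/2^{n-N}$. (If $N=n$, the tail is the element itself.) This gives a non-constant dyadic distribution $\mu$ on $[n]$.

The number $1/2$ and all probabilities outside the tail are multiples of $w$. So if $Q$ splits $\mu$, then $Q$ or its complement avoids the tail. A splitting set that avoids the tail gives a solution of~\eqref{eq:a}, which is determined by the size of the set. Hence, for every $d$, at most a $2\rho(n,N)$ fraction of the sets of size $d$ split $\mu$.

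After a uniformly random relabeling of $[n]$, any fixed question therefore splits $\mu$ with probability at most $2\rho(n,N)$. An optimal set must split every relabeling, so $2\rho(n,N)\,q(n)\ge1$. This holds for all $N$.
\end{proof}

\subsection{Upper bounding $q(n)$}

Let $\epsilon=n^{-1/3}\le1/4$, and let $\mu$ be a non-constant dyadic distribution on $[n]$. Call $i$ \emph{light} if $\mu_i<\epsilon/n$. Call a set $A$ \emph{good} for $\mu$ if it has no light elements and $\mu(A)\ge1/2-2\epsilon$. We will show that good sets are common, and that they can be turned into splitting sets.

\begin{lemma}\label{lem:good}
For some $d\in[n]$, a uniformly random subset of $[n]$ of size $d$ is good for $\mu$ with probability at least $\epsilon\rho(n)$.
\end{lemma}

\begin{lemma}\label{lem:repair}
If $A$ is good for $\mu$, then for some $t\in\{0,\dots,n\}$ the set $A\cap[t]$ differs in at most $7\epsilon n$ elements from a set that splits $\mu$.
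\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
For each $d\in[n]$, sample $\lceil n^2/(\epsilon\rho(n))\rceil$ sets of size $d$, uniformly and independently. By Lemma~\ref{lem:good}, the probability that some $\mu$ has no good set in the sample is at most $n^ne^{-n^2}<1$. Fix a sample that contains a good set for every $\mu$.

Let $\mathcal Q$ consist of all sets that differ in at most $7\epsilon n$ elements from some $A\cap[t]$, with $A$ in the sample. By Lemmas~\ref{lem:repair} and~\ref{lem:hitter}, $\mathcal Q$ is optimal. Each $A$ contributes at most $(n+1)^{1+7\epsilon n}=2^{O(n^{2/3}\log n)}$ questions.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $B$ be the set of elements that are not light, and let $N=|B|$. Then $\mu(B)\ge1-\epsilon>1/2$, so $N\ge2$. Let $(a_0,a_1)$ attain $\rho(n,N)$, and write $a_j=\alpha_jn_j$ with $\alpha_j\in[0,1]$. The equation in~\eqref{eq:a} becomes $\pi_0\alpha_0+\pi_1\alpha_1=1/2$.

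Choose $j$ so that $\alpha_j\le\alpha_{1-j}$. Let $B_j$ consist of the $n_j$ least likely elements of $B$, and let $B_{1-j}$ consist of the other $n_{1-j}$. By Lemma~\ref{lem:balanced}, $\mu(B_j)\le\pi_j$.

With probability $\rho(n,N)\ge\rho(n)$, a random set $A$ of size $d=a_0+a_1$ consists of $a_0$ elements of $B_0$ and $a_1$ elements of $B_1$. Condition on this event. Then $A$ has no light elements, and
\begin{align*}
 \mathbb E[\mu(A)]=\alpha_0\mu(B_0)+\alpha_1\mu(B_1)
 &=\alpha_{1-j}\,\mu(B)-(\alpha_{1-j}-\alpha_j)\,\mu(B_j)\\
 &\ge\alpha_{1-j}(1-\epsilon)-(\alpha_{1-j}-\alpha_j)\,\pi_j
 =\tfrac12-\alpha_{1-j}\epsilon\ge\tfrac12-\epsilon.
\end{align*}
Since $\mu(A)\le1$, the conditional probability that $\mu(A)\ge1/2-2\epsilon$ is at least $\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Start with $S=\{i:\mu_i>\epsilon^2\}$, which has at most $\epsilon^{-2}=\epsilon n$ elements. As long as $\mu(A\cup S)<1/2$, some element outside $A\cup S$ has probability greater than $1/(2n)$, and we add it to $S$. This happens at most $\lceil4\epsilon n\rceil$ times. In the end $|S|\le6\epsilon n$, and $S$ has no light elements.

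Let $t\ge0$ be the least integer for which $B=S\cup(A\cap[t])$ satisfies $\mu(B)\ge1/2$. By Lemma~\ref{lem:subset}, some $Q\subseteq B$ splits $\mu$. The sets $Q$ and $A\cap[t]$ differ only inside $S\cup(B\setminus Q)$. If $t=0$, then $B=S$ and we are done. Otherwise, the minimality of $t$ shows that $t\notin S$ and that
\[
 \mu(B\setminus Q)=\mu(B)-\tfrac12<\mu_t\le\epsilon^2.
\]
No element of $B$ is light, so $|B\setminus Q|\le\epsilon^2/(\epsilon/n)=\epsilon n$.
\end{proof}

\section{Approximating $\rho(n)$}\label{sec:approx}

For $x,\theta\in[0,1]$, define
\begin{equation}\label{eq:F}
 \bc(x,\theta)=\frac{x}{1+\theta}\,(1-\theta,\ 2\theta),
 \qquad
 F(x,\theta)=\max_{\substack{\ba\in[0,1]^2\\(1-\theta)\alpha_0+\theta\alpha_1=1/2}}P\bigl(\bc(x,\theta),\ba\bigr).
\end{equation}
The feasible $\ba$ form the segment
\begin{equation}\label{eq:segment}
 \ba=\bigl(\tfrac12+\theta\eta,\ \tfrac12-(1-\theta)\eta\bigr),
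 \qquad|\eta|\le\frac1{2\max(\theta,1-\theta)}.
\end{equation}
Its endpoints depend continuously on $\theta$, so $F$ is continuous on $[0,1]^2$. Also,
\[
 F(x,0)=F(x,1)=\psi(x):=x-h(x/2)\qquad\text{and}\qquad F(0,\theta)=0.
\]
The only discontinuities of $\theta(\cdot)$ on $(0,\infty)$ are jumps from $1$ to $0$, so these identities show that
\[
 f(\beta,x):=F\bigl(x,\theta(\beta x)\bigr),\qquad f(\beta,0):=0,
\]
is continuous on $[1,2]\times[0,1]$, and hence uniformly continuous.

Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:finite} and the next three lemmas. In each of them $x$ ranges over $[0,1]$.

\begin{lemma}\label{lem:limit}
For $n=\beta\cdot2^k$ we have $\frac1n\log\rho(n)=\min_xf(\beta,x)\pm o(1)$, uniformly in $\beta\in[1,2)$.
\end{lemma}

\begin{lemma}\label{lem:formula}
For all $\beta\in[1,2)$ we have $G(\beta)=\min_xf(\beta,x)$.
\end{lemma}

\begin{lemma}\label{lem:gap}
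For all $\beta\in[1,2)$ and all $x$ we have $f(\beta,x)\ge-\log1.25+\Omega\bigl((\beta-1.25)^2\bigr)$.
\end{lemma}

\subsection{Passing to the limit}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $2\le N\le n$ and $x=N/n$. Then $\theta(\beta x)=\theta(N)=\theta$, and $\bc=\bc(x,\theta)$ equals $(n_0/n,n_1/n)$. Under $a_j=\alpha_jn_j$, the real solutions of~\eqref{eq:a} correspond to the feasible $\ba$ in~\eqref{eq:F}. For integer solutions, Stirling's formula gives
\[
 \log\frac{\binom{n_0}{a_0}\binom{n_1}{a_1}}{\binom n{a_0+a_1}}=nP(\bc,\ba)\pm O(\log n).
\]
Since $2^\ell$ and $n_1$ are even, the real values of $a_0$ allowed by~\eqref{eq:a} form an interval with integer endpoints. So every real solution is within $O(1)$ of an integer solution. Moving to it changes $nP$ by $O(\log n)$, because $mh(a/m)=m\log m-a\log a-(m-a)\log(m-a)$. Thus
\[
 \log\rho(n,N)=nf(\beta,N/n)\pm O(\log n).
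\]
Every $x\in[0,1]$ is within $2/n$ of some $N/n$, and uniform continuity finishes the proof.
\end{proof}

\subsection{Proving the formula for $G$}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Let $x\in(0,1]$, and write $\beta x=2^{-b}(1+\theta)$ with $\theta=\theta(\beta x)$. Since $\beta x<2$, we have $b\in\mathbb N$. This $b$, together with $\bc(x,\theta)$ padded by zeros, is admissible in~\eqref{eq:G}, and the inner maximum for it is $f(\beta,x)$. By continuity at $x=0$, we get $G(\beta)\le\min_xf(\beta,x)$.

Conversely, let $(b,\bc)$ be admissible in~\eqref{eq:G}. Put $x=\sum_ic_i$ and $N=\beta x$, and let $\theta,\pi_j,n_j$ be the numbers associated with $N$. Let $\bc'=\bc(x,\theta)=(n_0/\beta,n_1/\beta)$, and let $\ba'$ attain the maximum in~\eqref{eq:F}.

Cut $(0,N)$, from right to left, into intervals $J_0,J_1,\dots$ of lengths $\beta c_0,\beta c_1,\dots$, and let $w=2^{b-i}$ on $J_i$. Then $w$ is non-decreasing and $\int_0^Nw=1$. By Lemma~\ref{lem:balanced}, the integral of $w$ over the window $(t,t+n_0)$ is at most $\pi_0$ for $t=0$, and at least $1-\pi_1=\pi_0$ for $t=n_1$. So it equals $\pi_0$ for some $t\in[0,n_1]$.

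Let $u\colon(0,N)\to[0,1]$ equal $\alpha'_0$ inside this window and $\alpha'_1$ outside it. Let $\alpha_i$ be the average of $u$ over $J_i$, or $0$ if $c_i=0$. Then
\begin{align*}
 \beta\sum_i2^{b-i}c_i\alpha_i&=\int_0^N uw=\pi_0\alpha_0'+\pi_1\alpha_1'=\tfrac12,\\
 \beta\sum_ic_i\alpha_i&=\int_0^N u=n_0\alpha_0'+n_1\alpha_1',\\
 \beta\sum_ic_ih(\alpha_i)&\ge\int_0^N h(u)=n_0h(\alpha_0')+n_1h(\alpha_1'),
\end{align*}
the last by concavity of $h$. The first line says that $\ba$ is feasible in~\eqref{eq:G}. The other two give $P(\bc,\ba)\ge P(\bc',\ba')=f(\beta,x)$.
\end{proof}

\subsection{The gap for $\beta\ne1.25$}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $\psi(2/5)=-\log1.25$, $\psi'(2/5)=0$ and $\psi''\ge1$. Taking $\eta=0$ in~\eqref{eq:segment} gives
\[
 f(\beta,x)\ge\psi(x)\ge-\log1.25+\tfrac12\bigl(x-\tfrac25\bigr)^2.
\]
This suffices unless $x\in[0.35,0.45]$, which we now assume. Let $\theta=\theta(\beta x)$ and $\sigma=x\theta(1-\theta)/(1+\theta)\le x/4$. Along the segment~\eqref{eq:segment},
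\[
 P=c_0h\bigl(\tfrac12+\theta\eta\bigr)+c_1h\bigl(\tfrac12-(1-\theta)\eta\bigr)-h\bigl(\tfrac x2-\sigma\eta\bigr).
\]
At $\eta=0$, this function has value $\psi(x)$ and derivative $\sigma h'(x/2)\ge\sigma$. For $|\eta|\le1/4$ all three arguments of $h$ lie in $[1/8,3/4]$, so its second derivative is bounded in magnitude by an absolute constant $C\ge1$. Taking $\eta=\sigma/C$ gives $f(\beta,x)\ge\psi(x)+\sigma^2/(2C)$.

Now $\beta x\in[0.35,0.9]$. We have $\theta=4\beta x-1$ if $\beta x<1/2$, and $\theta=2\beta x-1$ otherwise. In both cases $\theta(1-\theta)\ge0.4\,|\beta x-1/2|$. Therefore
\[
 f(\beta,x)\ge-\log1.25+\Omega\Bigl(\bigl(x-\tfrac25\bigr)^2+\bigl(\beta x-\tfrac12\bigr)^2\Bigr).
\]
The lemma follows, since $\frac25(\beta-1.25)=(\beta x-\frac12)-\beta(x-\frac25)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Applications of Lemma~\ref{lem:formula}}\label{sec:applications}

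We now prove Theorem~\ref{thm:closed}.

\subsection{A closed formula for $G$}

Put $s=x/(1+\theta)$, so that $\bc(x,\theta)=(s(1-\theta),2s\theta)$. For $s\in(0,1]$, let $M(s)$ be the minimum of $F(s(1+\theta),\theta)$ over all $\theta\in[0,1]$ with $s(1+\theta)\le1$. In this notation, Lemma~\ref{lem:formula} and the continuity of $F$ give
\[
 G(\beta)=\inf_{b\in\mathbb N}M(2^{-b}/\beta).
\]
The choices $\theta=0$ and $\theta=1$ show that
\begin{equation}\label{eq:ends}
 M(s)\le\psi(s)\quad\text{for }s\le1,\qquad M(s)\le\psi(2s)\quad\text{for }s\le\tfrac12.
\end{equation}

\begin{lemma}\label{lem:M}
Let $s_0=1-1/\sqrt2$ and $\varphi(s)=(1-s)h\bigl(\frac s{1-s}\bigr)-1$. Then $M(s)$ equals $\psi(2s)$ on $(0,1/4]$, equals $\varphi(s)$ on $[1/4,s_0]$, and equals $\psi(s)$ on $[s_0,1]$.
\end{lemma}

The lemma and~\eqref{eq:ends} give $M(s)\ge M(2s)$ for $s\le1/4$, and $M(s)\ge M(s/2)$ for $s>1/2$. So the infimum over $b$ is attained when $2^{-b}/\beta\in(1/4,1/2]$, that is, at $b=1$. Hence $G(\beta)=M(1/(2\beta))$, which is the formula in Theorem~\ref{thm:closed}.

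The quantity $-P$ is a mutual information. The proof of the lemma follows the usual way of certifying an optimal channel in rate distortion theory \cite[Chapter~10]{CT}. We write $D(a\|p)=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}$, and recall that $D$ is non-negative and jointly convex.

\begin{proof}[Proof of Lemma~\ref{lem:M}]
For $p\in[s_0/2,1/4]$, let $\bg=(\gamma_0,\gamma_1)=(4p(1-p),2p)$. Then $\gamma_1\le1/2\le\gamma_0$ and $\gamma_1\neq\gamma_0$, so $\bg$ is feasible in~\eqref{eq:F} for exactly one $\theta\in[0,1]$. This $\theta$ is continuous in $p$, and equals $0$ at $p=s_0/2$ and $1$ at $p=1/4$. Thus every $\theta$ arises from some $p$. Solving for $\theta$ gives
\[
 c_0\gamma_0+c_1\gamma_1=\kappa s,\qquad\text{where}\quad
 \kappa=\tfrac12+2\theta p=\frac{p(3-4p)}{1-2p}\in[\tfrac12,1].
\]
For every $\ba$ that is feasible for this $\theta$, we claim that
\begin{equation}\label{eq:identity}
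 P(\bc,\ba)=\Phi(s,p)+D(c_0\alpha_0+c_1\alpha_1\,\|\,p)-c_0D(\alpha_0\|\gamma_0)-c_1D(\alpha_1\|\gamma_1),
\end{equation}
where $\Phi(s,p)=\log(1-p)-s\log\bigl(2(1-p)(1-2p)\bigr)$. Indeed, by the definition of $D$, the identity holds with $\Phi(s,p)$ replaced by
\[
 \log(1-p)-\sum_{j=0}^1c_j\Bigl[\alpha_j\log\frac{\gamma_j(1-p)}p+(1-\alpha_j)\log(1-\gamma_j)\Bigr].
\]
For $j=1$ the logarithms in the bracket are $\log(2(1-p))$ and $\log(1-2p)$, and for $j=0$ they are twice these. By feasibility, $2c_0\alpha_0+c_1\alpha_1$ and $2c_0(1-\alpha_0)+c_1(1-\alpha_1)$ both equal $s$. This proves~\eqref{eq:identity}.

\medskip\noindent\emph{The middle range.}
Let $s\in[1/4,s_0]$. The derivative of $\Phi(s,p)$ in $p$ has the sign of $s(3-4p)-(1-2p)$. So $\Phi(s,\cdot)$ is smallest at
\[
 p_s=\frac{1-3s}{2-4s}\in[s_0/2,1/4],
\]
where $\kappa s=p_s$. Substitution gives $\Phi(s,p_s)=\varphi(s)$. For every $p$, identity~\eqref{eq:identity} yields
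\begin{equation}\label{eq:middle}
 P(\bc,\bg)\ge\Phi(s,p)\ge\varphi(s),
\end{equation}
and so $M(s)\ge\varphi(s)$.

Now take $p=p_s$, so that $c_0\gamma_0+c_1\gamma_1=p$. Apply the convexity of $D$ to the points $(\alpha_0,\gamma_0)$, $(\alpha_1,\gamma_1)$, $(0,0)$, with weights $c_0$, $c_1$, $1-c_0-c_1$. It shows that the last three terms of~\eqref{eq:identity} have non-positive sum, for every feasible $\ba$. Thus $F(s(1+\theta),\theta)=\varphi(s)$ for the corresponding $\theta$, and $M(s)=\varphi(s)$. This $\theta$ equals $1$ when $s=1/4$, and $0$ when $s=s_0$. In particular, $\varphi(1/4)=\psi(1/2)$ and $\varphi(s_0)=\psi(s_0)$.

\medskip\noindent\emph{The outer ranges.}
Fix $p$, and with it $\theta$ and $\kappa$. As a function of $s$, we have $P(\bc,\bg)=Ks-h(\kappa s)$ for some constant $K$. For $r\in[1/2,1]$, the derivative of $h(rs)/s$ in $s$ is $\log(1-rs)/s^2$, which decreases with $r$. Since $1/2\le\kappa\le1$, it follows that
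\[
 \frac{P(\bc,\bg)-\psi(2s)}s\ \text{ is non-increasing in $s$,}
 \qquad
 \frac{P(\bc,\bg)-\psi(s)}s\ \text{ is non-decreasing in $s$.}
\]
By~\eqref{eq:middle}, the first is non-negative at $s=1/4$, and the second at $s=s_0$. As $p$ was arbitrary, $M(s)\ge\psi(2s)$ for $s\le1/4$, and $M(s)\ge\psi(s)$ for $s\ge s_0$. The reverse inequalities are~\eqref{eq:ends}.
\end{proof}

\subsection{The best lower bound valid for all $n$}

To finish the proof of Theorem~\ref{thm:closed}, let $p^*=(3-\sqrt5)/4$. Then $2(1-p^*)(1-2p^*)=1$, so for $s\in[1/4,s_0]$,
\[
 M(s)=\varphi(s)\le\Phi(s,p^*)=\log(1-p^*)=-\log(\sqrt5-1).
\]
Equality holds when $p_s=p^*$, that is, at $s=(5-\sqrt5)/10$. On $[s_0,1/2]$ the function $M=\psi$ is convex, with endpoint values $\varphi(s_0)$ and $\varphi(1/4)$, so it obeys the same bound.

Thus the maximum of $G$ is $-\log(\sqrt5-1)$, attained at $\beta^*=(5+\sqrt5)/4$. Since Theorem~\ref{thm:main} is uniform in $\beta$, we get $q(n)\ge(\sqrt5-1)^{n-o(n)}$ for all $n$. Since $G$ is continuous, this is tight along $n=\lfloor\beta^*2^k\rfloor$. \qed

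\section{Open questions}\label{sec:open}

\begin{question}
Is $q(n)\rho(n)$ bounded by a polynomial in $n$?
\end{question}
\begin{description}
\item[Notes] The sampling step loses only a polynomial factor. The rest of the loss in Theorem~\ref{thm:finite} comes from Lemma~\ref{lem:repair}.
\end{description}

\begin{question}
Do balanced $d$-ary trees give the hardest distributions for $d$-ary questions?
\end{question}
\begin{description}
\item[Notes] This would be a route to Open Question~4 of~\cite{FM}, which asks for a $d$-ary version of $G$. One would need a form of Lemma~\ref{lem:good} that controls $d-1$ disjoint sets at once.
\end{description}

\end{document}
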